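\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title{Geometric Transportation without Preconditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An instance of the geometric transportation problem consists of $n$ points in $\R^d$ with integer supplies that add up to zero. The task is to move the mass from the points of positive supply to those of negative supply, minimizing the total distance it travels. Khesin, Nikolov, and Paramonov proved that, in fixed dimension, a $(1+\eps)$-approximate solution can be found in time nearly linear in $n$, and polynomial in $\eps^{-1}$ and in the logarithm of either the aspect ratio or the total supply.

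  We give a short, elementary proof of this theorem. Earlier proofs first design a rough approximation that is valid for every supply vector, and then apply a general framework to improve its accuracy. We show that one randomly shifted quadtree is enough, although it may be a very poor approximation for some supply vectors. Our algorithm repeats a single multiplicative update, in which the step on each edge is divided by the tree distance between its endpoints. One potential function analyzes this loop, and a counting argument turns the resulting flow into a transportation map.
\end{abstract}

\section{Introduction}

The input to the \emph{Geometric Transportation problem} is a set $P \subset \R^d$ of $n$ points, together with supplies $\mu: P \to \Z$ whose sum is zero. The points of $P_+ = \{p : \mu(p) > 0\}$ have mass to send, and the points of $P_- = \{q : \mu(q) < 0\}$ must receive it. Writing $\|\cdot\|$ for the Euclidean norm, we want to solve the linear program
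\begin{align*}
  \text{Minimize } &\sum_{p \in P_+,\, q \in P_-} f_{pq} \|p - q\|\\
  \text{subject to }& f \ge 0,\\
  \forall p \in P_+:\ &\sum_{q \in P_-} f_{pq} = \mu(p),\\
  \forall q \in P_-:\ &\sum_{p \in P_+} f_{pq} = -\mu(q).
\end{align*}
A feasible solution is a \emph{transportation map}, and is represented by the list of its nonzero entries. The optimal value, which we denote by $\OPT$, is the Earth Mover's Distance. It is a basic object in the theory of optimal transport~\cite{Villani03}, and a common measure of similarity in computer vision~\cite{RTG00}. Running times are expressed in terms of $n$, the total supply $U = \sum_{p \in P_+}\mu(p)$, and the aspect ratio $\Delta$, which is the largest distance between two points of $P$ divided by the smallest. Throughout, $d$ is fixed, and constant factors may depend on it.

Sharathkumar and Agarwal~\cite{SA12} gave a nearly linear time approximation scheme for unit supplies. The first one for general supplies is due to Khesin, Nikolov, and Paramonov~\cite{KNP19}. Their main theorem states that a $(1+\eps)$-approximate transportation map can be found, with probability at least $1/2$, within either of the time bounds
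\begin{equation}\label{eq:knp}
  O\bigl(n\eps^{-O(d)}\log(\Delta)^{O(d)}\log n\bigr)
  \qquad\text{and}\qquad
  O\bigl(n\eps^{-O(d)}\log(U)^{O(d)}\log(n)^2\bigr).
\end{equation}
They pass to a minimum cost flow problem on a sparse graph, build a preconditioner for it, apply Sherman's solver~\cite{Sherman17}, and convert the flow into a map. Working with the same solver, Fox and Lu removed the dependence on $\Delta$ and $U$~\cite{FL22}, and later the randomness~\cite{FL23}. Zuzic~\cite{Zuzic23} gave a simpler alternative to Sherman's framework, which boosts any approximate dual solver by multiplicative weights. Agarwal et al.~\cite{ARSY24} combined it with a greedy primal-dual algorithm on a hierarchical spanner, and Fox~\cite{Fox24} used it for uncapacitated flows in general undirected graphs.

These boosting arguments query a rough approximation on residual supplies that are not known in advance, so they require it to be accurate for \emph{all} supply vectors. A random tree embedding does not have this property, because a few pairs of points may be stretched enormously. The obstacle is discussed explicitly in~\cite{Fox24,BCJW25}. It has been overcome by tailoring the graph to the tree~\cite{KNP19,FL22}, by computing an average over the random choices~\cite{FL23,Fox24}, and, in high dimension, by perturbing the points after the tree is drawn~\cite{BCJW25}.

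\subsection{Our Results and Techniques}

We prove the theorem of Khesin, Nikolov, and Paramonov in the following form.

\begin{theorem}\label{thm:main}
  Let $P \subset \mathbb{Q}^d$ be a set of $n$ points with aspect ratio $\Delta$, let $\mu : P \to \Z$ be a supply function with total supply $U$, and let $0 < \eps \le 1/2$. There are two randomized algorithms, with running times
  \[
    O\bigl(n\eps^{-d-2}\log(\Delta/\eps)^4\bigr)
    \qquad\text{and}\qquad
    O\bigl(n\eps^{-d-2}\log(U/\eps)^4\bigr),
  \]
  each of which outputs a transportation map whose cost is at most $(1+\eps)\OPT$ with probability at least $1/2$.
\end{theorem}

Both running times are within the corresponding bounds in~\eqref{eq:knp}. Our contribution is the proof, and we do not recover the later improvements in~\cite{FL22,FL23,ARSY24}.

We keep the outline of~\cite{KNP19}: build a sparse graph, find a cheap flow in it, and turn the flow into a map. The main change is in the second step. Our graph contains a randomly shifted quadtree. We maintain a positive flow $f$, which need not respect the supplies. In each round we route whatever is left over along the tree, which produces an exactly feasible flow together with vertex potentials $\phi$. We then update every arc $(u,v)$ by
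\[
  f_{uv} \gets f_{uv}\left(1 + \eta\,\frac{\phi_u - \phi_v - \|u-v\|}{\tau(u,v)}\right),
\]
where $\eta$ is a small step size and $\tau(u,v)$ is the distance from $u$ to $v$ \emph{in the tree}.

The choice of denominator is what removes the obstacle described above. With the usual denominator $\|u-v\|$, the fraction can be as large as the worst stretch of the tree. With $\tau(u,v)$ it lies in $[-2,1]$ for every tree. In exchange, the error becomes proportional to the tree cost of the one flow we compare against, and to bound that cost the familiar estimate on the \emph{expected} stretch suffices. Thus we need no preconditioner and no approximation guarantee for residual supplies. We also need no search for the optimal value, no composition of solvers, and no appeal to linear programming duality.

The third step becomes simpler as well. We shortcut the flow at one vertex after another, as in~\cite{KNP19}, but always choose a vertex of smallest degree. The number of shortcuts is then bounded by a harmonic sum. This argument uses neither the hierarchical structure of the graph, as~\cite{KNP19} does, nor the search trees that perform shortcuts in batches in~\cite{FL22,FL23}.

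Most of the ingredients are known. The graph is essentially the bounded aspect ratio version of the one in~\cite{FL23}, and the analysis of the random shift goes back to~\cite{Arora98,Charikar02,IT03}. Using a crude estimate of $\OPT$ to limit the number of scales is an idea from~\cite{Indyk07,ANOY14}. Potentials computed from a hierarchical decomposition drive multiplicative updates in~\cite{ARSY24,BCJW25}. The form of our update and its second order analysis follow~\cite{CMS07}, the unnormalized relative entropy is used as in~\cite{KW97}, and giving each coordinate its own scale comes from the multi-scale experts algorithm of Bubeck et al.~\cite{BDHN19}. The harmonic sum is borrowed from the approximate Gaussian elimination of Kyng and Sachdeva~\cite{KS16}. To our knowledge, what is new is the use of tree distances as the scales (Theorem~\ref{thm:flow}), and the use of the harmonic sum to recover a map (Theorem~\ref{thm:map}).

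The proof quotes only two textbook facts. First, a transportation problem with integer supplies has an integral optimal solution~\cite{Schrijver03}. Second, a closest pair among $n$ points in fixed dimension can be found in time $O(n\log n)$~\cite{BS76}.

\section{Notation and Basic Facts}

We work in the usual real RAM model, with the floor function and uniform random reals. Logarithms in running times are taken to be at least $1$. We discard all points of supply zero, and assume that some points remain. Then $2 \le n \le 2U$, and comparing volumes gives $n \le (2\Delta+1)^d$. Hence $\log n$ is both $O(\log U)$ and $O(\log \Delta)$.

Let $V \supseteq P$ be a finite subset of $\R^d$, and extend $\mu$ to $V$ by zero. An \emph{arc} is an ordered pair of distinct points of $V$, and a \emph{flow} $f$ assigns a nonnegative number to every arc. Its cost and its divergence are
\[
  \cost(f) = \sum_{u,v} f_{uv}\|u-v\|,
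  \qquad
  (\dv f)_u = \sum_v (f_{uv} - f_{vu}).
\]
We call $f$ \emph{feasible} if $\dv f = \mu$. Sending a negative amount along an arc means sending its absolute value along the reverse arc. For every $\phi \in \R^V$, regrouping terms gives
\begin{equation}\label{eq:parts}
  \sum_{u,v} f_{uv}(\phi_u - \phi_v) = \ip{\phi}{\dv f}.
\end{equation}
Every feasible flow has cost at least $\OPT$. This follows from Theorem~\ref{thm:map}, whose proof is independent of the rest of the paper.

For the analysis, fix an integral optimal transportation map $\pi$. The two algorithms in Theorem~\ref{thm:main} differ only in how they choose the range of distances covered by the quadtree.

\begin{definition}
  Numbers $0 < a \le b$ are \emph{valid scales} if $aU \le \OPT$, and $\|p-q\| \le b$ whenever $\pi_{pq} > 0$.
\end{definition}

\begin{lemma}\label{lm:scales}
  In time $O(n\log n)$ we can compute valid scales with $b/a \le 2\Delta$. In the same time we can compute $a,b > 0$ with $b/a = 10dn^2U$ that are valid scales with probability at least $9/10$.
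\end{lemma}
\begin{proof}
  For the first claim, let $a$ be the distance between a closest pair, and let $b$ be twice the largest distance from one fixed point of $P$ to the others.

  For the second claim, pick $\theta \in [-1,1]^d$ uniformly, and sort the points so that the numbers $t_i = \ip{\theta}{p_i}$ increase. They are distinct with probability $1$. Define
  \[
    \sigma_i = \sum_{j \le i}\mu(p_j), \qquad
    W = \sum_{i<n}|\sigma_i|(t_{i+1}-t_i), \qquad
    a = \frac{W}{\sqrt d\, U}, \qquad b = 10\sqrt d\, n^2 W.
  \]
  We have $W > 0$ because $\sigma_1 \ne 0$. The map $\pi$ moves at least $|\sigma_i|$ units between $\{p_1,\dots,p_i\}$ and the other points, so $W \le \sum_{p,q}\pi_{pq}|\ip{\theta}{p-q}| \le \sqrt d\,\OPT$. Therefore $aU \le \OPT$.

  Any $z \neq 0$ has a coordinate of absolute value at least $\|z\|/\sqrt d$. Conditioning on the other coordinates of $\theta$ shows that $\Pr(|\ip{\theta}{z}| < \delta\|z\|/\sqrt d) \le \delta$. By a union bound with $\delta = 1/(10n^2)$, with probability at least $9/10$ all $p,q \in P$ satisfy $\|p-q\| \le 10\sqrt d\, n^2|\ip{\theta}{p-q}|$. In that case, sending $\sigma_i$ units from $p_i$ to $p_{i+1}$ for each $i<n$ gives a feasible flow of cost at most $b$. Since $\pi$ is integral, $\pi_{pq} > 0$ then implies $\|p-q\| \le \OPT \le b$.
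\end{proof}

\section{Reduction to a Flow Problem on a Sparse Graph}
\label{sect:graph}

In this section we build a sparse graph $G$ with a spanning tree $T$. We show that $G$ carries a nearly optimal flow which remains fairly cheap when distances are measured in $T$.

\subsection{Constructing the Tree and the Graph}

Take $a$ and $b$ from Lemma~\ref{lm:scales}. Let $s_\ell = 2^\ell \eps a$, and let $L$ be the least integer with $s_L \ge 10\sqrt d\, n^2 b$. Thus
\begin{equation}\label{eq:levels}
  L = \Theta\left(\log\frac{nb}{\eps a}\right).
\end{equation}
Pick $y \in [0,s_L)^d$ uniformly at random. For $0 \le \ell \le L$, the \emph{cells} of level $\ell$ are the cubes $y + s_\ell(z + [0,1)^d)$ with $z \in \Z^d$. These grids are nested, and level $0$ is the finest. Let $v_\ell(p)$ be the center of the level $\ell$ cell containing $p$. The vertex set $V$ consists of $P$ and all the centers $v_\ell(p)$ with $p \in P$. Different cells have different centers, and with probability $1$ no center lies in $P$.

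The tree $T$ is the union of the paths $p, v_0(p), v_1(p), \dots, v_L(p)$ over all $p \in P$, together with edges from one center of level $L$, the root, to the other centers of that level in $V$. Let $\tau(u,v)$ be the total Euclidean length of the path from $u$ to $v$ in $T$. Then $\tau$ is a metric, and $\tau(u,v) \ge \|u-v\|$, with equality on the edges of $T$. Since $\|p - v_0(p)\| \le \sqrt d\, s_0/2$ and $\|v_j(p) - v_{j+1}(p)\| = \sqrt d\, s_j/2$, we have
\begin{equation}\label{eq:climb}
  \tau(p, v_\ell(p)) \le \frac{\sqrt d}{2}\Bigl(s_0 + \sum_{j<\ell}s_j\Bigr) = \frac{\sqrt d}{2}\, s_\ell.
\end{equation}
The \emph{tree cost} of a flow $f$ is $\cost_T(f) = \sum_{u,v} f_{uv}\tau(u,v)$.

To obtain $G$ from $T$, for each $\ell$ we join every two centers of level $\ell$ in $V$ whose distance is at most $(\eps^{-1} + \sqrt d)s_\ell$. Let $E$ contain both orientations of every edge of $G$. A flow \emph{on $G$} is one supported on $E$. There are at most $n(L+1)$ centers, each with $O(\eps^{-d})$ possible new neighbors, so
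\[
  m = |E| = O(n\eps^{-d}L).
\]
A possible neighbor can be looked up in a sorted list in time $O(\log n) = O(L)$. Since $T$ has depth at most $L+2$, we can also compute $\tau_e = \tau(u,v)$ for an arc $e = (u,v)$ in time $O(L)$. So $T$, $G$, and all the numbers $\tau_e$ for $e \in E$ take time $O(n\eps^{-d}L^2)$ to construct.

\subsection{Routing the Optimal Map in the Graph}

We begin with the standard estimate for a randomly shifted quadtree.

\begin{lemma}\label{lm:stretch}
  If $a$ and $b$ are valid scales, then $\cost_T(\pi) \le 11dL\cdot\OPT$ with probability at least $4/5$.
\end{lemma}
\begin{proof}
  Let $X_\ell(p,q)$ be the indicator of the event $v_\ell(p) \ne v_\ell(q)$. The grid of level $\ell$ separates $p$ and $q$ in coordinate $i$ with probability at most $|p_i - q_i|/s_\ell$, so $\E[X_\ell(p,q)] \le \sqrt d\,\|p-q\|/s_\ell$. By the choice of $L$ and a union bound, with probability at least $9/10$ we have $X_L(p,q) = 0$ whenever $\pi_{pq} > 0$. By Markov's inequality, with probability at least $9/10$ we have
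  \[
    \sum_{p,q}\pi_{pq}\sum_{\ell<L}s_\ell X_\ell(p,q) \le 10\sqrt d\, L\cdot\OPT.
  \]
  Suppose both events hold. For a pair with $\pi_{pq} > 0$, let $j$ be the lowest level with $v_j(p) = v_j(q)$. The pair is separated exactly on the levels below $j$, so~\eqref{eq:climb} gives
  \[
    \tau(p,q) \le \sqrt d\, s_j = \sqrt d\,\Bigl(s_0 + \sum_{\ell<L}s_\ell X_\ell(p,q)\Bigr).
  \]
  The lemma follows by summing with weights $\pi_{pq}$ and using $s_0U \le \eps\,\OPT$.
\end{proof}

\begin{theorem}\label{thm:graph}
  If $a$ and $b$ are valid scales, then with probability at least $4/5$ there is a feasible flow $f^*$ on $G$ with
  \[
    \cost(f^*) \le (1 + 6\sqrt d\,\eps)\OPT
    \qquad\text{and}\qquad
    \cost_T(f^*) \le 17dL\cdot\OPT.
  \]
\end{theorem}
\begin{proof}
  For a pair with $\pi_{pq} > 0$, let $\ell$ be the lowest level with $s_\ell \ge \eps\|p-q\|$. It exists because $s_L \ge b$, and it satisfies $s_\ell \le s_0 + 2\eps\|p-q\|$. By~\eqref{eq:climb},
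  \[
    \|v_\ell(p) - v_\ell(q)\| \le \|p-q\| + \sqrt d\, s_\ell \le (\eps^{-1} + \sqrt d)s_\ell,
  \]
  so these two centers are equal or adjacent in $G$. Send $\pi_{pq}$ units up the tree from $p$ to $v_\ell(p)$, across to $v_\ell(q)$, and down the tree to $q$. Doing this for all pairs defines a feasible flow $f^*$ on $G$.

  Let $\rho$ be either the Euclidean metric or $\tau$. By~\eqref{eq:climb} and the triangle inequality, the walk from $p$ to $q$ has length at most $\rho(p,q) + 2\sqrt d\, s_\ell$ in the metric $\rho$. Summing over the pairs, both $\cost(f^*) - \cost(\pi)$ and $\cost_T(f^*) - \cost_T(\pi)$ are at most $2\sqrt d\,(s_0U + 2\eps\,\OPT) \le 6\sqrt d\,\eps\,\OPT$. Now apply Lemma~\ref{lm:stretch}.
\end{proof}

\section{Solving the Flow Problem}
\label{sect:flow}

We now compute a flow that is almost as cheap as $f^*$. The argument applies to any graph $G$ on $V$ and any rooted spanning tree $T$ of $G$.

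\subsection{Routing on a Tree}

\begin{lemma}\label{lm:tree}
  There is a procedure $\textsc{Route}(r)$ which, given $r \in \R^V$ with $\sum_v r_v = 0$, returns in time $O(|V|)$ a flow $g$ on $T$ and potentials $\phi \in \R^V$ such that
  \[
    \dv g = r, \qquad \cost(g) = \ip{\phi}{r}, \qquad |\phi_u - \phi_v| \le \tau(u,v) \ \text{ for all } u,v \in V.
  \]
\end{lemma}
\begin{proof}
  Going up the tree, compute the sum $\sigma_v$ of $r$ over the subtree of each vertex $v$. Give the root potential $0$. Going down, for each vertex $v$ with parent $w$, send $\sigma_v$ units from $v$ to $w$ and set $\phi_v = \phi_w + \sign(\sigma_v)\|v-w\|$. The resulting flow $g$ has divergence $r$. Along every arc that carries flow, $\phi$ drops by exactly the length of the arc, so $\cost(g) = \ip{\phi}{r}$ by~\eqref{eq:parts}. Along any edge of $T$ it changes by at most the length of the edge, which gives the last claim.
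\end{proof}

\subsection{The Multiplicative Update}

The whole solver is Algorithm~\ref{alg:flow}. Its parameter $\alpha \ge 1$ will be set to $17dL$.

\begin{algorithm}[htp]
  \caption{The Flow Algorithm}
  \label{alg:flow}
  \begin{algorithmic}[1]
    \State $\eta \gets \eps/(5\alpha)$, \quad $N \gets \lceil (1 + \ln(m\alpha))/\eta^2 \rceil$
    \State $(g,\phi) \gets \textsc{Route}(\mu)$, \quad $R \gets \cost(g)$
    \State $f_e \gets R/(m\tau_e)$ for every $e \in E$
    \For{$t = 1, \dots, N$}
      \State $(g,\phi) \gets \textsc{Route}(\mu - \dv f)$
      \State $h_t \gets f + g$
      \State $x_e \gets (\phi_u - \phi_v - \|u-v\|)/\tau_e$ for every $e = (u,v) \in E$
      \State $f_e \gets f_e(1 + \eta x_e)$ for every $e \in E$
    \EndFor
    \State \Return the cheapest of $h_1, \dots, h_N$
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:flow}
  Algorithm~\ref{alg:flow} runs in time $O(m\alpha^2\eps^{-2}\log(m\alpha))$ and returns a feasible flow on $G$. If $f^*$ is any feasible flow on $G$ with $\cost_T(f^*) \le \alpha\,\OPT$, then the returned flow has cost at most $\cost(f^*) + \eps\,\OPT$.
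\end{theorem}
\begin{proof}
  Each round takes time $O(m)$. For $e = (u,v)$, both $|\phi_u - \phi_v|$ and $\|u-v\|$ are at most $\tau_e$, so $|x_e| \le 2$ and $|\eta x_e| \le 1/2$. Hence $f$ stays positive on $E$. Every $h_t$ is feasible because $\dv g = \mu - \dv f$.

  Let $S = \alpha\,\OPT$. We measure progress by the weighted relative entropy
  \[
    \Phi = \sum_{e \in E}\tau_e\Bigl(f_e - f^*_e + f^*_e\ln\frac{f^*_e}{f_e}\Bigr),
  \]
  with $0\ln 0 = 0$. Each term is nonnegative, since $\ln z \le z - 1$ for $z>0$.

  We first bound the initial value of $\Phi$. As $R$ is the cost of a feasible flow, $R \ge \OPT$. For the potentials returned by $\textsc{Route}(\mu)$, Lemma~\ref{lm:tree} and~\eqref{eq:parts} give
  \[
    R = \ip{\phi}{\mu} = \sum_{u,v}f^*_{uv}(\phi_u - \phi_v) \le \cost_T(f^*) \le S.
  \]
  So at the start $\sum_e \tau_e f_e = R \le S$, and $f^*_e/f_e = m\tau_e f^*_e/R \le mS/\OPT = m\alpha$ for every $e$. Therefore the initial value of $\Phi$ is at most $S + S\ln(m\alpha) \le \eta^2NS$.

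  Next consider round $t$, and let $f$ be the flow at its beginning. Since $\ln(1+z) \ge z - z^2$ for $|z| \le 1/2$, the round changes $\Phi$ by
  \[
    \sum_e \tau_e\bigl(\eta x_e f_e - f^*_e\ln(1 + \eta x_e)\bigr)
    \le \eta\sum_e \tau_e x_e(f_e - f^*_e) + 4\eta^2S.
  \]
  In the last sum, $\tau_e$ cancels the denominator of $x_e$. Using~\eqref{eq:parts}, and then $\cost(g) = \ip{\phi}{\mu - \dv f}$, we get
  \[
    \sum_e \tau_e x_e(f_e - f^*_e)
    = \ip{\phi}{\dv f - \mu} - \cost(f) + \cost(f^*)
    = \cost(f^*) - \cost(h_t).
  \]
  Adding the changes in all $N$ rounds to the initial value, and recalling that $\Phi \ge 0$ at the end, we find
  \[
    0 \le 5\eta^2NS + \eta\sum_{t=1}^N\bigl(\cost(f^*) - \cost(h_t)\bigr).
  \]
  Thus the average cost of the flows $h_t$ is at most $\cost(f^*) + 5\eta S = \cost(f^*) + \eps\,\OPT$.
\end{proof}

\section{Recovering a Transportation Map}
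\label{sect:map}

A feasible flow may send mass through intermediate vertices, whereas a transportation map must send it directly. We remove the intermediate stops by shortcutting.

\begin{theorem}\label{thm:map}
  Given a feasible flow supported on at most $m$ arcs, we can compute a transportation map of no greater cost in time $O(m\log(m)^2)$.
\end{theorem}
\begin{proof}
  Store the flow as a directed multigraph without loops, in which every arc carries a positive amount. We ignore isolated vertices, so there are at most $2m$ vertices. A \emph{shortcut at $u$} takes an incoming arc $(v,u)$ and an outgoing arc $(u,w)$, and lets $\delta$ be the smaller of their amounts. It subtracts $\delta$ from both, deletes any arc whose amount becomes zero, and, unless $v = w$, adds a new arc $(v,w)$ carrying $\delta$. A shortcut has the following properties.
  \begin{enumerate}
    \item It preserves all divergences and, by the triangle inequality, does not increase the cost.
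    \item It deletes at least one arc incident to $u$, and adds at most one arc, which is not incident to $u$. So the degree of $u$ decreases, and the number of arcs stays at most $m$.
    \item A vertex without incoming arcs does not gain one, because $w$ already had one. The same holds for outgoing arcs.
  \end{enumerate}

  As long as there are unprocessed vertices, choose one whose current degree is smallest, and process it by making shortcuts there until it has no incoming arcs or no outgoing arcs. By property~3, at the end no vertex has arcs of both kinds. So every arc goes from a vertex of positive divergence to a vertex of negative divergence. By property~1 these lie in $P_+$ and $P_-$, respectively, and merging parallel arcs yields a transportation map of no greater cost.

  When $k$ vertices are unprocessed, their degrees add up to at most $2m$, so the chosen vertex has degree at most $2m/k$. By property~2, the total number of shortcuts is at most $\sum_{k=1}^{2m} 2m/k = O(m\log m)$. We keep the incoming and outgoing arcs of each vertex in doubly linked lists, and the unprocessed vertices in a binary heap ordered by degree. Each shortcut and each choice of a vertex then takes time $O(\log m)$.
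\end{proof}

It remains to put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Compute $a$ and $b$ by either part of Lemma~\ref{lm:scales}, and build $T$ and $G$ with an independent random shift. Run Algorithm~\ref{alg:flow} with $\alpha = 17dL$, and apply Theorem~\ref{thm:map} to its output. The result is a transportation map. With probability at least $\frac{9}{10}\cdot\frac45 > \frac12$, the scales are valid and the flow $f^*$ of Theorem~\ref{thm:graph} exists. In that case, Theorem~\ref{thm:flow} shows that the map has cost at most $(1 + 7\sqrt d\,\eps)\OPT$. Running the algorithm with $\eps/(7\sqrt d)$ in place of $\eps$ gives the stated approximation.

  We have $m = O(n\eps^{-d}L)$, and hence $\log(m\alpha) = O(L)$ by~\eqref{eq:levels}. So Algorithm~\ref{alg:flow} takes time $O(n\eps^{-d-2}L^4)$, which dominates the other steps. Finally, $L = O(\log(\Delta/\eps))$ for the first choice of scales in Lemma~\ref{lm:scales}, and $L = O(\log(U/\eps))$ for the second.
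\end{proof}

\end{document}
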